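\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\contract}{\boldsymbol{\alpha}}
\newcommand{\nash}{\mathsf{NE}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of Inapproximability\\ for Two-Agent Supermodular Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ezra, Feldman, Molina, and Schlesinger recently proved that when two agents choose sets of hidden actions and the reward is supermodular, the optimal contract cannot be approximated within any finite factor unless $\mathrm{P}=\mathrm{NP}$. Their reduction combines a recursive encoding of subsets with gadgets that simulate directed edges, verify a sum, and amplify the result.

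We give a short, self-contained proof of this theorem that uses no gadgets. We reduce from \textsc{Partition}, with a reward given by a one-line formula: a sum of two products of additive functions, minus a diagonal term. The analysis comes down to a single inequality, applied three times. The proof also yields slightly more. Hardness holds already for quadratic rewards, and two agents with $m$ actions can have $2^{m/2-1}$ critical contracts, improving the previous lower bound of $2^{\Omega(\sqrt m)}$.
\end{abstract}

\section{Introduction}

A principal who cannot observe effort can still encourage it by paying for results. In the \emph{combinatorial-action} model of D\"utting, Ezra, Feldman, and Kesselheim~\cite{single}, the principal (she) hires an agent (he) who may take any subset of a list of costly actions. A reward function $f$ gives the probability that the chosen subset makes the project succeed, and a contract promises the agent a share of the reward. In the \emph{multi-agent} version~\cite{multi}, the actions are divided among several agents, each is promised his own share, and their choices form an equilibrium. The \emph{Optimal Contract Problem} asks for the shares and the equilibrium that are best for the principal.

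When actions complement one another, $f$ is supermodular, and the complexity of the problem depends on the number of agents. With one agent, an optimal contract can be found in polynomial time~\cite{dense,beyond}. With an unbounded number of agents, Deo-Campo Vuong, Dughmi, Patel, and Prasad~\cite{dense} showed that it is NP-hard even to decide whether the principal can obtain positive utility, which rules out every multiplicative approximation. Ezra, Feldman, Molina, and Schlesinger~\cite{sources} then showed that two agents suffice for the same conclusion. They traced this hardness to the number of \emph{critical contracts}, the least payment vectors that sustain the various action profiles.

Their proof, the only one we know of, is intricate. It encodes the subsets of a \textsc{Subset Sum} instance by a Cantor-like family of intervals of contracts. The encoding calls for directed edges, which are simulated by paths of auxiliary actions. Further actions test the encoded sum, amplify a successful test, and turn the resulting gap into one between positive and zero utility. The full analysis takes fourteen lemmas~\cite[Appendix~B]{sources}. This raises a natural question.

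\begin{center}
\emph{Is there a simple reason why two agents are already hard?}
\end{center}

We show that there is. Paying two agents under a suitable product reward forces the principal to divide a set of items between them, and a small perturbation makes her divide it evenly.

\subsection{Our Results}

\paragraph{Hardness of Approximation.}
Our main contribution is a new proof of the following theorem, which is Theorem~1 (Theorem~3.5) of~\cite{sources}. We do not revisit the results of that paper for other classes of rewards.

\begin{introtheorem}[Inapproximability for two agents; Theorem~\ref{thm:main}]
Unless $\mathrm{P}=\mathrm{NP}$, the Optimal Contract Problem with two agents and a normalized, monotone, supermodular reward has no deterministic polynomial-time approximation within any finite factor.
\end{introtheorem}

The only outside fact we use is that \textsc{Partition} is NP-complete. In particular, the proof needs neither the lattice structure of equilibria nor Topkis's monotonicity theorem. Our hard rewards are quadratic, whereas the final rewards in~\cite{sources} are cubic. Table~\ref{tab:compare} compares the two reductions.

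\paragraph{The Number of Critical Contracts.}
The construction of~\cite{sources} has $2^{\Omega(\sqrt m)}$ critical contracts, where $m$ is the number of actions. Since ours has no auxiliary paths, it gives an exponential bound. This is optimal up to the constant in the exponent, as no instance has more than $2^m$ critical contracts.

\begin{introtheorem}[Exponentially many critical contracts; Proposition~\ref{prop:critical}]
For every even $m\ge4$, some two-agent instance with $m$ actions and a quadratic supermodular reward has at least $2^{m/2-1}$ critical contracts.
\end{introtheorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{lcc}
\toprule
 & Ezra et al.~\cite{sources} & This paper\\
\midrule
Reduction from & \textsc{Subset Sum} & \textsc{Partition}\\
Actions for $k$ items & $\Theta(k^2)$ & $2k+2$\\
Gadgets & paths, verifiers, amplifier, gate & none\\
Degree of the hard reward & $3$ & $2$\\
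Critical contracts & $2^{\Omega(\sqrt m)}$ & $2^{\Omega(m)}$\\
\bottomrule
\end{tabular}
\caption{The two reductions. Both distinguish positive from zero optimal utility.}
\label{tab:compare}
\end{table}

\subsection{Our Techniques}

\paragraph{A Product Reward.}
Give each agent a copy of the same weighted actions, and let an action of weight $w_i$ cost $\gamma w_i$. Suppose that the agents choose sets $I$ and $J$ and the reward is the product $w(I)w(J)$. Then all of agent~1's actions break even at the same share $\gamma/w(J)$, and all of agent~2's at $\gamma/w(I)$. The principal profits when these shares sum to less than one. We include one very heavy \emph{base action} for each agent, which keeps the ratio of $w(I)$ to $w(J)$ close to one. Her condition then becomes, up to a tiny error, $w(I)+w(J)>4\gamma$.

\paragraph{Forcing a Split.}
The remaining actions correspond to items, and their weights double from one item to the next. We remove from the product the term in which an item meets its own copy. If both agents take some items, the heaviest such item now loses more from the missing term than it gains from all the duplicated weight. Duplicates therefore cannot help. We set $4\gamma$ just below the total weight obtained when both base actions are taken and every item is taken once. The profitable profiles are then exactly the $2^k$ ways of splitting $k$ items between the agents, and each is barely profitable.

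\paragraph{Testing the Split.}
Finally, we add a second product $b(I)b(J)$, where $b$ assigns the \textsc{Partition} numbers to the items and minus half their sum to the base action. For an even split, both factors vanish and no break-even share moves. For an uneven split, the factors have opposite signs, so each agent holds an action whose marginal reward drops. A share must cover the agent's least attractive action, so both shares rise, and the principal's profit disappears.

\paragraph{Relation to Earlier Techniques.}
Several ingredients come from~\cite{sources}: a bipartite graph with one side per agent, two opposing actions per item at geometric scales, a large baseline that keeps both shares near $1/2$, and the use of a sum of reciprocals to bound the total share. What is new here is the product form with its diagonal removed, which replaces the recursive encoding and the directed edges, and the second product, which lets the same actions test the sum. Graph rewards and the gap between positive and zero utility appear earlier in~\cite{dense}. Creating exponentially many tied solutions from powers of two and then perturbing them follows the pattern of the single-agent equal-revenue instances of D\"utting, Feldman, Gal-Tzur, and Rubinstein~\cite{barriers}. A similar jump from linearly to exponentially many solutions, on passing from one parameter to two, is known for monotone parametric minimum cut~\cite{mincut}.

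\section{Model and Preliminaries}\label{sec:model}

We use the model of~\cite{multi}, specialized to two agents. Agent $\ell\in\{1,2\}$ owns a finite set of actions $T_\ell$. The two sets are disjoint, their union is $T$, and $m=|T|$. An \emph{action profile} is a set $S\subseteq T$, and $S_\ell=S\cap T_\ell$. Each action has a nonnegative cost, and $c(S_\ell)$ is the sum of the costs in $S_\ell$. The \emph{reward function} $f:2^T\to[0,1]$ is monotone and normalized, meaning that $f(\emptyset)=0$.

\paragraph{Utilities and Equilibria.}
A \emph{contract} is a pair of shares $\contract=(\alpha_1,\alpha_2)\in[0,1]^2$. At a profile $S$, the utilities of agent $\ell$ and of the principal are
\[
u_\ell(\contract,S)=\alpha_\ell f(S)-c(S_\ell),
\qquad
u_P(\contract,S)=(1-\alpha_1-\alpha_2)f(S).
\]
We write $S\in\nash(\contract)$, and call $S$ an \emph{equilibrium} of $\contract$, if neither agent can gain by replacing $S_\ell$ with another subset of $T_\ell$.

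\begin{definition}[Optimal Contract Problem]
The task is to find $\contract$ and $S\in\nash(\contract)$ maximizing $u_P(\contract,S)$. We denote the optimal value by $\OPT$. For $\rho\ge1$, a \emph{$\rho$-approximation} is such a pair with $u_P(\contract,S)\ge\OPT/\rho$. The factor $\rho$ may depend on the instance.
\end{definition}

The empty profile is an equilibrium of the zero contract, so $\OPT\ge0$. Dividing $f$ and all costs by the same positive number changes neither the equilibria nor the sign of $u_P$. We may therefore work with rewards larger than one and divide by $f(T)$ at the end.

\paragraph{Critical Contracts.}
Each agent's equilibrium conditions confine his own share to a closed interval. Hence, if $S$ is an equilibrium of some contract, there is a coordinatewise least such contract. Following~\cite{sources}, we call it the \emph{critical contract} of $S$.

\paragraph{Reward Functions.}
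A reward is \emph{supermodular} if the marginal reward $f(S\cup\{u\})-f(S)$ of each action $u$ is nondecreasing in $S\subseteq T\setminus\{u\}$. We call a reward \emph{bipartite} if it has the quadratic form
\[
f(S)=\sum_{u\in S_1}\sum_{v\in S_2}e_{uv}
\qquad\text{with edge weights } e_{uv}\ge0.
\]
Here the marginal reward of an action is the total weight of its edges to the other agent's chosen actions. Every bipartite reward is thus normalized, monotone, and supermodular. Its values are easily computed from the edge weights, so hardness for explicitly given bipartite rewards also applies to algorithms that access $f$ through a value oracle.

\section{Inapproximability for Two Agents}\label{sec:hardness}

\begin{theorem}\label{thm:main}
Given the rational edge weights and costs of a two-agent instance with a bipartite reward, it is NP-hard to decide whether $\OPT>0$. Unless $\mathrm{P}=\mathrm{NP}$, no deterministic polynomial-time algorithm achieves a finite approximation factor for two agents with normalized, monotone, supermodular rewards.
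\end{theorem}

We reduce from \textsc{Partition}: given positive integers $b_1,\dots,b_k$ with even sum $2t$, decide whether some subset of them sums to $t$. This problem is NP-complete~\cite{karp}. We call the elements of $[k]=\{1,\dots,k\}$ \emph{items}.

\subsection{The Construction}

Set $b_0=-t$ and define
\begin{equation}\label{eq:parameters}
w_i=4t^2\cdot2^i\quad(i\in[k]),\qquad
W=\sum_{i\in[k]}w_i,\qquad
w_0=W^3,\qquad
Z=2w_0+W,\qquad
\gamma=\frac{Z-1/W}{4}.
\end{equation}
Each agent has one action for every index $i\in\{0,1,\dots,k\}$, at cost $\gamma w_i$. Index $0$ is the base action. We write a profile as a pair $(I,J)$ of index sets, where agent~1 chooses $I$ and agent~2 chooses $J$. With $w(I)=\sum_{i\in I}w_i$ and $b(I)=\sum_{i\in I}b_i$, the reward is
\begin{equation}\label{eq:reward}
f(I,J)=w(I)\,w(J)+b(I)\,b(J)-\sum_{i\in I\cap J\cap[k]}w_i^2 .
\end{equation}

This reward is bipartite. The edge between agent~1's action $i$ and agent~2's action $j$ has weight $b_i^2$ if $i=j\in[k]$, and weight $w_iw_j+b_ib_j$ otherwise. These weights are nonnegative, since $|b_i|\le2t$ and $w_i\ge w_1=8t^2$ for every index $i$. All numbers have $O(k+\log t)$ bits, so the instance can be built in polynomial time.

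\paragraph{Equilibrium conditions.}
Against a set $J$, the marginal reward of action $i$ per unit of its weight is
\begin{equation}\label{eq:rate}
r_i(J)=w(J)+\frac{b_i\,b(J)}{w_i}-w_i\cdot\mathbf 1\bigl[\,i\in J\cap[k]\,\bigr].
\end{equation}
Indeed, $f(I,J)=\sum_{i\in I}w_i\,r_i(J)$. Agent~1's utility is therefore $\sum_{i\in I}w_i\bigl(\alpha_1r_i(J)-\gamma\bigr)$, and he maximizes it term by term. Since the instance is symmetric in the two agents, we obtain the following.

\begin{observation}\label{obs:equilibrium}
The profile $(I,J)$ is an equilibrium of $\contract$ if and only if
\begin{align*}
\alpha_1r_i(J)&\ge\gamma\quad\text{for } i\in I, & \alpha_1r_i(J)&\le\gamma\quad\text{for } i\notin I,\\
\alpha_2r_j(I)&\ge\gamma\quad\text{for } j\in J, & \alpha_2r_j(I)&\le\gamma\quad\text{for } j\notin J.
\end{align*}
\end{observation}

\paragraph{Splits.}
We call $(I,J)$ a \emph{split} if both sets contain $0$ and every item lies in exactly one of them. Every split satisfies
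\[
w(I)+w(J)=Z,\qquad |w(I)-w(J)|\le W,\qquad b(I)+b(J)=0.
\]
A split is \emph{balanced} if $b(I)=b(J)=0$. Since $b_0=-t$, a balanced split exists exactly when the \textsc{Partition} instance has a solution. We show that the balanced splits are precisely the profiles from which the principal can profit.

\subsection{Completeness}

\begin{lemma}[Completeness]\label{lem:complete}
Every balanced split $(I,J)$ is an equilibrium of the contract $\contract=\bigl(\gamma/w(J),\,\gamma/w(I)\bigr)$, and this pair gives the principal positive utility.
\end{lemma}

\begin{proof}
Since $Z>W^3$,
\[
4\,w(I)w(J)=Z^2-\bigl(w(I)-w(J)\bigr)^2\ge Z^2-W^2>Z^2-Z/W=4\gamma Z.
\]
Hence $\alpha_1+\alpha_2=\gamma Z/\bigl(w(I)w(J)\bigr)<1$. The reward is $f(I,J)=w(I)w(J)>0$, so the principal's utility is positive.

Because $b(J)=0$, equation~\eqref{eq:rate} gives $r_i(J)=w(J)$ for $i\in I$ and $r_i(J)=w(J)-w_i$ for $i\notin I$. As $\alpha_1w(J)=\gamma$, agent~1's conditions in Observation~\ref{obs:equilibrium} hold. Agent~2's conditions hold by symmetry.
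\end{proof}

\subsection{Soundness}

\begin{lemma}[Soundness]\label{lem:sound}
If $(I,J)$ is an equilibrium of $\contract$ and the principal's utility is positive, then $(I,J)$ is a balanced split.
\end{lemma}

\begin{proof}
Positive utility requires $\alpha_1+\alpha_2<1$ and $f(I,J)>0$, so $I$ and $J$ are nonempty. By Observation~\ref{obs:equilibrium}, both shares are positive, and for \emph{every} $i\in I$ and $j\in J$,
\begin{equation}\label{eq:key}
r_i(J)+r_j(I)\;\ge\;\frac{\gamma}{\alpha_1}+\frac{\gamma}{\alpha_2}\;\ge\;\frac{4\gamma}{\alpha_1+\alpha_2}\;>\;Z-\frac1W .
\end{equation}
The middle step is the inequality between the arithmetic and harmonic means. We apply~\eqref{eq:key} three times. In the first two applications, we use that $w_1\ge8$ and that the middle term of~\eqref{eq:rate} is always at most $(2t)(2t)/(8t^2)=1/2$.

\medskip
\noindent\textbf{1. No item is taken twice.}
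Suppose that $D=I\cap J\cap[k]$ is nonempty, and let $i$ be its largest element. Then $w(I)+w(J)\le Z+w(D)$. Since the item weights double, $w(D)\le w_1+\dots+w_i=2w_i-w_1$. Therefore
\[
r_i(J)+r_i(I)\le w(I)+w(J)+1-2w_i\le Z-w_1+1,
\]
contradicting~\eqref{eq:key}.

\medskip
\noindent\textbf{2. The profile is a split.}
Otherwise, by Step~1, some item or one of the two base actions is not taken, and $w(I)+w(J)\le Z-w_1$. Any $i\in I$ and $j\in J$ then give $r_i(J)+r_j(I)\le Z-w_1+1$, again contradicting~\eqref{eq:key}.

\medskip
\noindent\textbf{3. The split is balanced.}
Otherwise, since $b(I)=-b(J)$ is an integer, we may assume by symmetry that $b(J)\ge1$ and $b(I)\le-1$. As $b_0<0$, the set $J$ contains an item $j$. This item is not in $I$, and it satisfies $b_j\ge1$ and $w_j\le W$. Hence
\[
r_0(J)=w(J)-\frac{t\,b(J)}{w_0}\le w(J),
\qquad
r_j(I)=w(I)+\frac{b_j\,b(I)}{w_j}\le w(I)-\frac1W .
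\]
The sum is at most $Z-1/W$, which contradicts~\eqref{eq:key} for $0\in I$ and $j\in J$.
\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the instance above, and divide the reward and all costs by $f(T)>0$ so that the reward lies in $[0,1]$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we have $\OPT>0$ if the \textsc{Partition} instance has a solution, and $\OPT=0$ otherwise. This proves the first statement.

An algorithm with a finite approximation factor returns a contract and an equilibrium of positive utility exactly when $\OPT>0$. Evaluating the utility of its output would thus decide \textsc{Partition} in polynomial time.
\end{proof}

\begin{remark}
\normalfont
The theorem also covers algorithms that return only a contract, because a profitable contract spells out a solution in binary. Suppose that $\contract$ has an equilibrium $(I,J)$ of positive utility. It is a balanced split, so Observation~\ref{obs:equilibrium} for the base actions gives $\gamma/\alpha_1\le w(J)$ and $\gamma/\alpha_2\le Z-w(J)$. Together with~\eqref{eq:key}, this yields $\gamma/\alpha_1\le w(J)<\gamma/\alpha_1+1/W$. Thus $w(J)=\lceil\gamma/\alpha_1\rceil$, and the binary digits of $(w(J)-w_0)/(4t^2)$ identify the items in $J$.
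\end{remark}

\section{Exponentially Many Critical Contracts}\label{sec:critical}

Without the second product in~\eqref{eq:reward}, every split is profitable, and each has its own critical contract.

\begin{proposition}\label{prop:critical}
For every $k\ge1$, there is a two-agent instance with $m=2k+2$ actions and a bipartite reward that has at least $2^k$ distinct critical contracts.
\end{proposition}

\begin{proof}
Repeat the construction with $b_0=\dots=b_k=0$ and $w_i=2^i$ for $i\in[k]$, defining $W$, $w_0$, $Z$, and $\gamma$ as in~\eqref{eq:parameters}. The reward is still bipartite, and the proofs of Observation~\ref{obs:equilibrium} and Lemma~\ref{lem:complete} are unchanged. All $2^k$ splits are now balanced, so each split $(I,J)$ is an equilibrium of $\bigl(\gamma/w(J),\gamma/w(I)\bigr)$.

Conversely, by Observation~\ref{obs:equilibrium} for the base actions, any contract with this equilibrium satisfies $\alpha_1\ge\gamma/w(J)$ and $\alpha_2\ge\gamma/w(I)$. The contract above is therefore the critical contract of $(I,J)$. Different splits have different values of $w(J)$, so these $2^k$ contracts are distinct.
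\end{proof}

\end{document}
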